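\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\EEE}{\mathscr{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\wt}{\operatorname{wt}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

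\begin{document}
\title{On the rationality problem for sextic threefolds in $\PP(1,1,2,2,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's theorem on the rationality and
nonrationality of terminal sextic hypersurfaces in $\PP(1,1,2,2,3)$.
Substitutions in a binary quadratic form take the place of Sarkisov links and
of the theory of $\QQ$-conic bundles.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rationality problem for sextic hypersurfaces
$X_6\subset\PP(1^2,2^2,3)$. They occur in a theorem of Campana and Flenner
\cite{CF}: if a nonrational projective threefold has a smooth rational Cartier
divisor with ample normal bundle, then it is birational to a cubic threefold, a
quartic double solid, a double Veronese cone, or some $X_6$. Okada
\cite{Okada} proved that a very general $X_6$ is not stably rational. For
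individual members of the family, Prokhorov obtained the following result.

\begin{theorem}[{\cite[Theorem~1.2]{P:X6}}]
\label{thm:main}
Let $X\subset\PP(1^2,2^2,3)$ be a $\QQ$-factorial terminal sextic hypersurface.
\begin{enumerate}
\item\label{main:1}
If some non-Gorenstein point of $X$ fails to be moderate
\textup(Definition~\textup{\ref{def:moderate})}, then $X$ is rational.
\item\label{main:2}
Suppose that every non-Gorenstein point of $X$ is moderate, and that $X$ has
at most four other singular points, each of them a node or a cusp. Then $X$ is
not rational.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
No quasi-smooth sextic hypersurface in $\PP(1^2,2^2,3)$ is rational.
\end{corollary}

Most of the proof in \cite{P:X6} goes into constructing a standard conic bundle
birational to $X$. A Sarkisov link first leads to a $\QQ$-conic bundle, whose
base is identified through the classification of del Pezzo surfaces of rank one
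\cite{MZ}. Further links then remove the singular points. These steps rely on
the classifications of terminal singularities, of $\QQ$-conic bundle germs
\cite{MP}, and of flips of index two \cite{KM}. Recently Cavenaghi, Katzarkov,
Pomerleano and Zhang \cite{CKPZ} obtained a general nonrationality criterion for
standard conic bundles by means of quantum cohomology. To apply it to $X$ one
still needs the standard model and its discriminant.

Our proof uses no minimal model theory and none of these classifications. The
idea is to stay among conic bundles of the shape $w^2=q(y,z)$, where $q$ is a
quadratic form on a rank two vector bundle whose determinant is the canonical
bundle of the base. The equation of $X$ gives such a model over $\FF_2$
directly, and the non-Gorenstein points leave no singularities on it
(Theorem~\ref{thm:model}). A node or a cusp is removed by blowing up a point of
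the base and dividing one basis vector by the equation of the exceptional curve
(Proposition~\ref{prop:step}). The condition on the determinant is preserved, so
the discriminant stays in $|-2K|$ automatically.

The last step, like the one in \cite{P:X6}, rests on the Clemens--Griffiths
criterion and on Shokurov's theorem on Prym varieties of nodal curves. This
way of treating singular threefolds was used earlier by Cheltsov, Przyjalkowski
and Shramov \cite{CPS} for nodal quartic double solids. From \cite{P:X6} we also
take the projection from a point of index two, the substitution that proves
\ref{main:1}, and the use of the anticanonical model of the base. Elementary
transformations of conic bundles are classical, see \cite{Sarkisov}.

\section{Preliminaries}

\subsection{Notation}
The ground field is $\CC$. For a vector bundle $\EEE$, the symbol $\PP(\EEE)$
stands for the bundle of lines in $\EEE$. We write $\mumu_r(b_1,\dots,b_n)$ for
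the cyclic group of order $r$ acting diagonally with weights $b_1,\dots,b_n$.

\subsection{Singularities}
\label{ss:sing}
A \emph{node} and a \emph{cusp} are the analytic singularities
$\xi\eta+\zeta^2+\tau^m=0$ with $m=2$ and $m=3$, respectively. Each is resolved
by blowing up the point. By the Morse lemma with parameters, a germ
$\{g_2+g_3+\dots=0\}\subset\CC^4$, with $g_i$ homogeneous of degree $i$, is a
node or a cusp if and only if either $g_2$ is nondegenerate, or its kernel is a
line on which $g_3$ is nonzero. In particular, terms of order $\ge4$ do not
affect this property.

\begin{definition}[\cite{Kawamata}]
\label{def:moderate}
A singularity of index $r>1$ is \emph{moderate} if it is analytically
isomorphic to
\[
\{\xi\eta+\zeta^r+\tau^m=0\}/\mumu_r(k,-k,1,0),\qquad \gcd(k,r)=1,\quad m\ge1 .
\]
\end{definition}

We need only two properties of terminal threefold singularities: they are
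isolated, and they satisfy the discrepancy inequality for a weighted blowup.

\begin{lemma}[{\cite[Theorem~4.6]{Reid}}]
\label{lem:Reid}
Give the coordinates of $\CC^4$ positive integer weights $b_1=b_2=1$, $b_3$,
$b_4$. Let $\{g=0\}$ be a hypersurface through the origin on which
$\mumu_r(b_1,\dots,b_4)$ acts freely in codimension one. If the quotient is
terminal, then $\sum b_i>r+\wt(g)$, where $\wt(g)$ is the least weight of a
monomial of $g$.
\end{lemma}

\section{Conic bundles}

The background for this section can be found in \cite[\S\S3,~7]{P:survey} and
\cite[\S2]{CPS}.

\begin{definition}
A flat family of plane conics $\pi\colon Y\to S$ over a smooth projective
surface is a \emph{standard conic bundle} if $Y$ is smooth and $\pi^{-1}(R)$ is
irreducible for every irreducible curve $R\subset S$. Its \emph{discriminant}
$\Delta\subset S$ is the divisor defined by the determinant of the conic.
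\end{definition}

\subsection{Prym varieties}
A \emph{Beauville cover} $\hat\Gamma\to\Gamma$ is the quotient of a projective
nodal curve by an involution that fixes exactly the nodes and preserves both
branches at each of them. If $\Gamma$ is connected, the cover has a principally
polarized Prym variety $\Pr(\hat\Gamma/\Gamma)$. Let $R$ be a component of
$\Gamma$, let $g_R$ be the genus of its normalization, and let $n_R$ be the
number of points of the normalization that lie over nodes of $\Gamma$. These
are precisely the branch points of the induced double cover. Hence
\begin{equation}
\label{eq:parity}
n_R\ \text{is even},\qquad \deg\omega_\Gamma|_R=2g_R-2+n_R .
\end{equation}

The discriminant of a standard conic bundle is a reduced nodal curve, and the
lines in the fibers form a Beauville cover $\hat\Delta\to\Delta$. This cover is
irreducible over each component $R$, since $\pi^{-1}(R)$ is irreducible. So
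$g_R=0$ forces $n_R\ge2$, and we get
\begin{equation}
\label{eq:nef}
\deg\omega_\Delta|_R\ge0\quad\text{for every component }R\subset\Delta .
\end{equation}

\begin{theorem}[{\cite[Corollary~3.26]{CG}, \cite[Proposition~2.8]{Beauville};
see \cite[\S7]{P:survey}}]
\label{thm:CG}
Let $Y\to S$ be a standard conic bundle over a rational surface, with connected
discriminant $\Delta$. If $Y$ is rational, then the principally polarized
abelian variety $\Pr(\hat\Delta/\Delta)$ is a product of Jacobians.
\end{theorem}

A connected nodal curve is \emph{hyperelliptic} (resp.\ \emph{trigonal}) if it
has a morphism of degree $2$ (resp.\ $3$) to $\PP^1$. It is
\emph{quasi-trigonal} if it arises from a hyperelliptic curve by gluing two
smooth points.

\begin{theorem}[{\cite[Corollary~3.16, Remark~3.17, Main Theorem]{Shokurov}}]
\label{thm:Sh}
Let $\hat\Gamma\to\Gamma$ be a Beauville cover of connected curves, where
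$\Gamma$ has arithmetic genus at least $5$.
\begin{enumerate}
\item\label{Sh:1}
If a smooth rational component meets the rest of $\Gamma$ in exactly two points,
then contracting it and its preimage gives a Beauville cover with the same Prym
variety.
\item\label{Sh:2}
Suppose that any two nonempty complementary subcurves of $\Gamma$ have at least
four common points. If $\Pr(\hat\Gamma/\Gamma)$ is a product of Jacobians, then
$\Gamma$ is hyperelliptic, trigonal, quasi-trigonal, or a plane quintic.
\end{enumerate}
\end{theorem}

The next statement is a form of \cite[Corollary~2.7]{CPS}. The hypothesis on
subcurves, which is assumed there, follows here from the residue theorem.

\begin{corollary}
\label{cor:Sh}
Let $\hat\Gamma\to\Gamma$ be as in Theorem~\textup{\ref{thm:Sh}}. If
$|\omega_\Gamma|$ embeds $\Gamma$ as an intersection of quadrics, then
$\Pr(\hat\Gamma/\Gamma)$ is not a product of Jacobians.
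\end{corollary}

\begin{proof}
Two complementary subcurves meet in a positive even number of points, by
\eqref{eq:parity}. If there were just two, then by the residue theorem a section
of $\omega_\Gamma$ vanishing at one of them would vanish at the other. This is
impossible, so Theorem~\ref{thm:Sh}\ref{Sh:2} applies.

By \eqref{eq:parity} the canonical curve contains no line. Being an
intersection of quadrics, it therefore has no three collinear points. By
Riemann--Roch, a general fiber of a map of degree $k$ to $\PP^1$ imposes at most
$k-1$ conditions on the canonical system. So $\Gamma$ is neither hyperelliptic
nor trigonal. Suppose that $\Gamma$ is glued from a hyperelliptic curve
$\Gamma'$. The sections of $\omega_\Gamma$ vanishing at the new node are the
sections of $\omega_{\Gamma'}$. Hence this node is collinear with a general
hyperelliptic pair, a contradiction. Finally, a plane quintic lies on no plane
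quartic, so every quadric through its canonical model contains the Veronese
surface.
\end{proof}

\section{Binary conic bundles}

\begin{definition}
\label{def:good}
Let $\EEE$ be a vector bundle of rank two on a smooth projective rational
surface $S$, and let $q$ be an $\OOO_S$-valued quadratic form on $\EEE$. The
associated \emph{binary conic bundle} is
\[
\pi\colon Y=\{w^2=q\}\subset\PP(\EEE\oplus\OOO_S)\longrightarrow S .
\]
We call it \emph{good} if
\begin{itemize}
\item[(a)] $\det\EEE\simeq\omega_S$;
\item[(b)] every singular point of $Y$ is a node or a cusp;
\item[(c)] $\pi^{-1}(R)$ is irreducible for every irreducible curve
$R\subset S$.
\end{itemize}
\end{definition}

In a local basis $\theta_1,\theta_2$ of $\EEE$ we write
$q(y\theta_1+z\theta_2)=Ay^2+2Byz+Cz^2$. Because of the term $w^2$, all fibers
are conics, and all singular points of $Y$ lie in $\{w=0\}$. In particular,
every component of $\pi^{-1}(R)$ dominates $R$, so (c) may be checked over the
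generic point of $R$. By (b) the general fiber is smooth. Thus $\delta=B^2-AC$
is a nonzero section of $(\det\EEE)^{-2}$, and (a) gives
\begin{equation}
\label{eq:Delta}
\Delta=\{\delta=0\}\in|-2K_S| .
\end{equation}

\begin{proposition}
\label{prop:step}
Let $\pi\colon Y\to S$ be a good binary conic bundle with a singular point $p$,
and let $\sigma\colon S'\to S$ be the blowup of $o=\pi(p)$. Then $Y$ is
birational to a good binary conic bundle $Y'\to S'$ with fewer singular points.
\end{proposition}

\begin{proof}
Let $\mm$ be the maximal ideal of $o$, let $E$ be the exceptional curve, and
let $e$ denote a local equation of $E$. Choose the basis so that $p$ is the
point $y=w=0$ of its fiber. Near $p$ the threefold is given by
\begin{equation}
\label{eq:p}
w^2=Ay^2+2By+C,\qquad B\in\mm,\quad C\in\mm^2 .
\end{equation}
Let $\EEE'\supset\sigma^*\EEE$ be the bundle that equals $\sigma^*\EEE$ away
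from $E$ and has the local basis $\theta_1,\ \theta_2/e$ along $E$. Then $q$
extends to the regular form
\[
q'=Ay^2+2\,\frac Be\,yz+\frac C{e^2}\,z^2
\]
on $\EEE'$, and $\det\EEE'\simeq(\sigma^*\omega_S)(E)\simeq\omega_{S'}$. The
threefold $Y'=\{w^2=q'\}$ agrees with $Y$ over $S'\setminus E$. It remains to
find its singular points over $E$, and to show that $\delta\notin\mm^3$. The
latter means that the discriminant $\delta/e^2$ of $q'$ is not identically zero
on $E$, and so it implies (c).

The equation of $Y'$ in the chart $z=1$ results from \eqref{eq:p} by
substituting $ey,ew$ for $y,w$ and dividing by $e^2$. Hence this chart is an
open subset of the blowup of $p\in Y$, and it is smooth at all points over $E$.
A point with $z=w=0$ is singular on $Y'$ if and only if
\begin{equation}
\label{eq:infinity}
A=0,\qquad dA=0,\qquad B/e=0
\end{equation}
at its image in $S'$.

\subsubsection*{Case $A(o)\ne0$}
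Then \eqref{eq:infinity} has no solution on $E$. The right-hand side of
\eqref{eq:p} equals $A(y+B/A)^2-\delta/A$. The quadratic part of a node or a
cusp has rank at least three, so $\delta\notin\mm^3$.

\subsubsection*{Case $A(o)=0$}
If $B\in\mm^2$, then the $y$-axis lies both on the hypersurface \eqref{eq:p} and
in the kernel of its quadratic part, contrary to~\ref{ss:sing}. So
$B\notin\mm^2$, and $\delta\equiv B^2\not\equiv0\pmod{\mm^3}$. On $E$ the
conditions \eqref{eq:infinity} now read $A/e=B/e=0$. If the linear parts of $A$
and $B$ are independent, there is no solution and we are done.

Otherwise we add a constant multiple of $\theta_2$ to $\theta_1$ so that
$A\in\mm^2$. This changes neither $\EEE'$ nor the linear part of $B$. Now $Y$
has a second singular point $p_1=\{z=w=0\}$ over $o$, whereas $Y'$ has a single
singular point $p_1'$ over $E$, above the zero of $B/e$. So the number of
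singular points drops, and we only have to see that $p_1'$ is a node or a cusp.

Take analytic coordinates $u,v$ at $o$ with $v=B$, and write
$A=\alpha(u)+2v\beta$ with $\beta\in\mm$. Near $p_1'$ put $e=u$, $v=uv'$ and
$C'=C/u^2$. In the charts $y=1$ the two germs are
\begin{align*}
p_1:\quad w^2&=\alpha(u)+(z+\beta)\cdot2v+Cz^2,\\
p_1':\quad w^2&=\alpha(u)+(z+u\beta)\cdot\bigl(2v'+C'(z-u\beta)\bigr)
+C'u^2\beta^2 .
\end{align*}
In each line the last term has order at least $4$, and the two factors of the
middle term, together with $u$ and $w$, are local coordinates. Thus both
equations are $w^2=\alpha(u)+\xi\eta$ up to terms of order $\ge4$. Since $p_1$
is a node or a cusp, so is $p_1'$, by~\ref{ss:sing}.
\end{proof}

\section{The sextic $X_6\subset\PP(1^2,2^2,3)$}

In this section $X\subset\PP(1^2,2^2,3)$ is a terminal sextic hypersurface. The
coordinates $s,t,x,y,w$ have weights $1,1,2,2,3$.

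\begin{lemma}
\label{lem:equation}
In suitable coordinates $X$ is given by $w^2=F(s,t,x,y)$. In any such
coordinates $F$ depends on $y$, the binary cubic $f=F(0,0,x,y)$ is nonzero, and
the non-Gorenstein locus of $X$ is $Z=\{s=t=w=f=0\}$.
\end{lemma}

\begin{proof}
Suppose that the equation of $X$ has degree $k$ in a variable of weight
$r\in\{2,3\}$, with $kr<6$. Then the corresponding coordinate point lies on
$X$. Apply Lemma~\ref{lem:Reid} at this point, using the weights of the other
four variables. We get $9-r>r+(6-kr)$, that is, $kr>2r-3$. Therefore the
equation involves $y$ and contains $w^2$, and we can complete the square.

Outside $Z$ the threefold is a hypersurface in a smooth variety, so it is
Gorenstein there. A linear change of $x,y$ moves any point of $Z$ to
$P=(0,0,0,1,0)$. The equation then takes the form
\begin{equation}
\label{eq:X}
w^2=ay^2+2by+c,\qquad a=\lambda x+\phi(s,t),
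\end{equation}
where $a,b,c\in\CC[s,t,x]$ have weighted degrees $2,4,6$ and $\lambda\in\CC$.
Near $P$, the variety $X$ is the quotient of
\[
X^\sharp=\{w^2=a+2b+c\}\subset\CC^4_{s,t,x,w}
\]
by $\mumu_2(1,1,0,1)$. The action is free in codimension one, and it changes the
sign of the Poincar\'e residue that generates $\omega_{X^\sharp}$. Hence $P$ has
index two, and $X^\sharp$ is its index-one cover. The singularities of $X$ are
isolated, so $f\ne0$.
\end{proof}

\begin{lemma}
\label{lem:moderate}
The point $P$ of \eqref{eq:X} is moderate if and only if the polynomial $a$ is
not a square, that is, if and only if $\lambda\ne0$ or the quadratic form $\phi$
has rank two.
\end{lemma}

\begin{proof}
If $\lambda\neq0$, then $X^\sharp$ is smooth with local coordinates $s,t,w$, and
$P$ is moderate with $m=1$. Let $\lambda=0$. Then $X^\sharp$ is singular, and
the quadratic part of its equation restricts to $w^2-\phi$ on the
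$(-1)$-eigenspace of $\mumu_2$ in the Zariski tangent space. The rank of this
restriction is an invariant of the singularity, and for a moderate point it is
three. Conversely, if the rank is three, then the equivariant Morse lemma with
parameter $x$ brings the equation to the form $\xi\eta+\zeta^2=f(x,1)$. As
$f\neq0$, the point is moderate.
\end{proof}

\begin{corollary}
\label{cor:rational}
If a non-Gorenstein point of $X$ is not moderate, then $X$ is rational.
\end{corollary}

\begin{proof}
Move this point to $P$. Then $a=\ell^2$ for a linear form $\ell(s,t)$, possibly
zero. In the chart $s=1$ the substitution $w=v+\ell y$ turns \eqref{eq:X} into
$2(v\ell-b)\,y=c-v^2$. Since $F$ depends on $y$, we have $(\ell,b)\ne(0,0)$. So
this equation has degree one in $y$.
\end{proof}

\begin{theorem}
\label{thm:model}
Suppose that $X$ is $\QQ$-factorial, that its non-Gorenstein points are
moderate, and that it has $n$ other singular points, each a node or a cusp. Then
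$X$ is birational to a good binary conic bundle over $\FF_2$ with at most $n$
singular points.
\end{theorem}

\begin{proof}
After a linear change of $x,y$ the cubic $f$ has one of the forms
\[
\text{(I)}\quad f=\lambda xy^2+2x^2y,\qquad\qquad\text{(II)}\quad f=x^3 .
\]
In both cases $X$ is given by \eqref{eq:X}, and $a$ is not a square by
Lemma~\ref{lem:moderate}.

Let $\Sigma$ be the negative section of $\FF_2$ and let $\Lambda$ be a fiber.
We use Cox coordinates $s,t,e,x$ of classes $\Lambda$, $\Lambda$, $\Sigma$ and
$H=\Sigma+2\Lambda$. A polynomial $g(s,t,x)$ of weighted degree $2k$ defines a
section $\hat g=g(s\sqrt e,\,t\sqrt e,\,x)$ of $\OOO(kH)$, which is divisible by
$e$ when $g(0,0,x)=0$. Put $\EEE=\OOO(-L_1)\oplus\OOO(-L_2)$, where
\[
\begin{array}{llll}
\text{(I)}& L_1=\Sigma+\Lambda,& L_2=\Sigma+3\Lambda,\quad&
q=e\hat a\,y^2+2\hat b\,yz+(\hat c/e)\,z^2;\\[4pt]
\text{(II)}& L_1=\Lambda,& L_2=2\Sigma+3\Lambda,\quad&
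q=(\hat a/e)\,y^2+2\hat b\,yz+e\hat c\,z^2 .
\end{array}
\]
The coefficients of $q$ have classes $2L_1$, $L_1+L_2$, $2L_2$, so $q$ is a
quadratic form on $\EEE$. Let $\pi\colon Y\to\FF_2$ be the associated binary
conic bundle. On the set $e=1$ the coordinates $s,t,x$ have weights $1,1,2$, and
the ratios $y/z$, $w/z$ have weights $2,3$. So putting $e=z=1$ identifies
\[
U=Y\cap\{ez\ne0\}\quad\text{with}\quad X\setminus\{s=t=0\}.
\]
We check the conditions of Definition~\ref{def:good}. Condition (a) holds
because $L_1+L_2=2H\sim-K_{\FF_2}$.

\subsubsection*{Condition \textup{(b)}}
The singular points of $U$ are at most $n$ nodes or cusps, so it suffices to
show that $Y$ is smooth outside $U$. Over $\FF_2\setminus\Sigma$ the Cartier
divisor $\{z=0\}\subset Y$ is the double cover $w^2=a$. Its branch curve
$\{a=0\}$ is smooth, since $\lambda\ne0$ or $\phi$ has distinct roots. Hence
this divisor is smooth, and $Y$ is smooth along it.

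Near $\Sigma$ we may put $x=1$. In case (I) we have $\delta=1$ on $\Sigma$, so
$\pi$ is smooth over $\Sigma$. In case (II) the Cartier divisor
$\{e=0\}\subset Y$ is the surface $w^2=\phi(s,t)y^2$, where $\phi$ has distinct
roots. It is smooth outside the curve $y=w=0$, and on that curve
$\partial q/\partial e=z^2\ne0$. Thus in both cases $Y$ is smooth along
$\pi^{-1}(\Sigma)$. We also see that $\pi^{-1}(\Sigma)$ is irreducible.

\subsubsection*{Condition \textup{(c)}}
The variety $X$ is the quotient of a hypersurface in $\PP^4$ by a finite group.
So $H^1(X,\OOO_X)=0$, and $H^2(X,\QQ)\simeq\QQ$ by the Lefschetz theorem. As $X$
is $\QQ$-factorial, $\Cl(X)\otimes\QQ$ is spanned by $\OOO_X(1)$, and the
involution $\iota\colon w\mapsto-w$ acts trivially on it.

Suppose that $\pi^{-1}(R)$ is reducible for an irreducible curve $R\ne\Sigma$.
This surface is a double cover of $\PP(\EEE|_R)$, so it has two components $D$
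and $\iota D$, and both meet $U$. By the previous paragraph, there is a rational
function $h$ whose divisor on $U$ is $m(D-\iota D)$ for some $m>0$. On the
generic fiber of $\pi$, the zeros and poles of $h$ lie in
$\{z=0,\ w^2=ay^2\}$. This is a single closed point, because $a$ is not a
square. Therefore $h$ is constant on the generic fiber, that is,
$h\in\CC(\FF_2)$. Then $\iota^*h=h$, although $\iota$ changes the sign of the
nonzero divisor $m(D-\iota D)$. This contradiction proves (c).
\end{proof}

\section{Nonrationality}

It remains to establish the following fact.

\begin{theorem}
\label{thm:nonrat}
A good binary conic bundle $Y\to S$ with at most $K_S^2-4$ singular points is
not rational.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:step} lowers $K_S^2$ by one, and the number of singular
points by at least one. So we may assume that $Y$ is smooth and $d=K_S^2\ge4$.
Then $Y\to S$ is a standard conic bundle, and $\Delta\sim-2K_S$ by
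\eqref{eq:Delta}. By adjunction $\omega_\Delta\simeq\OOO_\Delta(-K_S)$. Hence
$-K_S$ is nonnegative on the components of $\Delta$, by \eqref{eq:nef}. It is
nonnegative on all other curves because $\Delta\sim-2K_S$.

Thus $S$ is a weak del Pezzo surface of degree $d\ge4$. For such a surface,
$|-K_S|$ defines a birational morphism $\psi\colon S\to\bar S\subset\PP^d$ onto
a projectively normal intersection of quadrics, which has Du Val singularities
and satisfies $\omega_{\bar S}\simeq\OOO_{\bar S}(-1)$ (see \cite[\S4]{HW} and
\cite[\S8.3]{Dolgachev}). By projective normality $\Delta=\psi^*\Gamma$, where
$\Gamma$ is a quadric section of $\bar S$. In particular, $\Gamma$ is connected
and is an intersection of quadrics. Since $\psi_*\OOO_S=\OOO_{\bar S}$ and
$R^1\psi_*\OOO_S=0$, the sequence
\[
0\longrightarrow\psi^*\OOO_{\bar S}(-2)\longrightarrow\OOO_S
\longrightarrow\OOO_\Delta\longrightarrow0
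\]
gives $\psi_*\OOO_\Delta=\OOO_\Gamma$. Moreover,
$\omega_\Delta\simeq\psi^*\OOO_\Gamma(1)$. It follows that $\Delta$ is connected
of arithmetic genus $d+1\ge5$, and that
\[
\Gamma\simeq\Proj\bigoplus_{k\ge0}H^0(\Delta,\omega_\Delta^{k}).
\]
In other words, $\Gamma$ is the stable model of the semistable curve $\Delta$.
It is obtained by contracting the smooth rational components that meet the rest
of the curve in two points. By Theorem~\ref{thm:Sh}\ref{Sh:1} there is a
Beauville cover $\hat\Gamma\to\Gamma$ with
$\Pr(\hat\Gamma/\Gamma)\simeq\Pr(\hat\Delta/\Delta)$.

Finally, $\omega_\Gamma\simeq\OOO_\Gamma(1)$ by adjunction, and $\Gamma$ spans
$\PP^d$ because $H^0(\bar S,\OOO_{\bar S}(-1))=0$. As the genus is $d+1$, the
inclusion $\Gamma\subset\PP^d$ is the canonical embedding. By
Corollary~\ref{cor:Sh} and Theorem~\ref{thm:CG}, the threefold $Y$ is not
rational.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
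Part \ref{main:1} is Corollary~\ref{cor:rational}. Part \ref{main:2} follows
from Theorems~\ref{thm:model} and~\ref{thm:nonrat}, since $K_{\FF_2}^2=8$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
Quasi-smoothness forces the equation to contain $w^2$, and it forces
$\lambda\ne0$ in \eqref{eq:X} at every point of $Z$. So the only singularities
are quotient points of type $\frac12(1,1,1)$. These are terminal,
$\QQ$-factorial and moderate, and Theorem~\ref{thm:main}\ref{main:2} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:model} and Proposition~\ref{prop:step} hold for any number of
nodes and cusps, and they always produce a standard conic bundle with
$2K_S+\Delta\sim0$. The main theorem of the preprint \cite{CKPZ} states that a
standard conic bundle over a rational surface with
$|2K_S+\Delta|\ne\varnothing$ is not rational. Granting that theorem, the bound
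of four points in Theorem~\ref{thm:main}\ref{main:2} can be dropped. Nothing
above depends on it.
\end{remark}

\begin{thebibliography}{CKPZ26}

\bibitem[Bea77]{Beauville}
A.~Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 309--391.

\bibitem[CF93]{CF}
F.~Campana and H.~Flenner, \emph{Projective threefolds containing a smooth
rational surface with ample normal bundle}, J. Reine Angew. Math. \textbf{440}
(1993), 77--98.

\bibitem[CKPZ26]{CKPZ}
L.~F.~Cavenaghi, L.~Katzarkov, D.~Pomerleano and Z.~Zhang, \emph{An atomic
approach to Shokurov's conic-bundle conjecture}, preprint (2026),
arXiv:2610.41174.

\bibitem[CPS19]{CPS}
I.~Cheltsov, V.~Przyjalkowski and C.~Shramov, \emph{Which quartic double solids
are rational?}, J. Algebraic Geom. \textbf{28} (2019), 201--243.

\bibitem[CG72]{CG}
C.~H.~Clemens and P.~A.~Griffiths, \emph{The intermediate Jacobian of the cubic
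threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[Dol12]{Dolgachev}
I.~V.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge
University Press, 2012.

\bibitem[HW81]{HW}
F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample
anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem[Kaw92]{Kawamata}
Y.~Kawamata, \emph{Moderate degenerations of algebraic surfaces}, Complex
algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. \textbf{1507},
Springer, 1992, 113--132.

\bibitem[KM92]{KM}
J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips},
J. Amer. Math. Soc. \textbf{5} (1992), 533--703.

\bibitem[MZ88]{MZ}
M.~Miyanishi and D.-Q.~Zhang, \emph{Gorenstein log del Pezzo surfaces of rank
one}, J. Algebra \textbf{118} (1988), 63--84.

\bibitem[MP08]{MP}
S.~Mori and Yu.~Prokhorov, \emph{On $\QQ$-conic bundles}, I and II, Publ. Res.
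Inst. Math. Sci. \textbf{44} (2008), 315--369 and 955--971.

\bibitem[Oka19]{Okada}
T.~Okada, \emph{Stable rationality of orbifold Fano $3$-fold hypersurfaces},
J. Algebraic Geom. \textbf{28} (2019), 99--138.

\bibitem[Pro18]{P:survey}
Yu.~Prokhorov, \emph{The rationality problem for conic bundles}, Russian Math.
Surveys \textbf{73} (2018), 375--456.

\bibitem[Pro25]{P:X6}
Yu.~Prokhorov, \emph{On the birational geometry of sextic threefold
hypersurfaces in $\PP(1,1,2,2,3)$}, Funktsional. Anal. i Prilozhen. \textbf{59}
(2025), no.~4, 66--87. References are to the preprint arXiv:2412.05120.

\bibitem[Rei87]{Reid}
M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic
geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part~1, Amer.
Math. Soc., 1987, 345--414.

\bibitem[Sar83]{Sarkisov}
V.~G.~Sarkisov, \emph{On conic bundle structures}, Math. USSR-Izv. \textbf{20}
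(1983), 355--390.

\bibitem[Sho84]{Shokurov}
V.~V.~Shokurov, \emph{Prym varieties: theory and applications}, Math. USSR-Izv.
\textbf{23} (1984), 83--147.

\end{thebibliography}

\end{document}
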